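\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Clique decompositions of dense graphs]{A polynomial bound for clique decompositions of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $k-2$ mutually orthogonal latin squares of order $n$, with or without holes, amounts to a $K_k$-decomposition of a $k$-partite graph with parts of size $n$. Dense graphs meeting the divisibility conditions are known to have such decompositions when $k$ is fixed and $n$ is large, but with no useful control over $n$. We prove that a power of $k$ is enough. If $n\ge Ck^{150}$, then every locally balanced $k$-partite graph with parts of size $n$, in which each vertex misses at most $cn/k^4$ vertices of each other part, has a $K_k$-decomposition. So does every $K_k$-divisible graph on $n\ge k^A$ vertices with minimum degree at least $(1-k^{-A})n$. Here $c$, $C$ and $A$ are absolute constants. Consequently, polynomially many sparse orthogonal partial latin squares can always be completed, and polynomially many holey squares exist for any pattern of small holes.
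\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Write $N(n)$ for the largest number of mutually orthogonal latin squares (MOLS) of order $n$. Beth \cite{Beth} proved that $N(n)\ge n^{1/14.8}$ for large $n$. Thus $k$ squares are available once the order exceeds a fixed power of $k$. The proof combines finite fields with product constructions, and it leaves little room for imposing further conditions on the squares.

One such condition is the presence of \emph{holes}. These are disjoint subsets $H_1,H_2,\dots$ of the index set. The cells of each $H_t\times H_t$ are empty, the symbols of $H_t$ are barred from the rows and columns indexed by $H_t$, and superimposing two squares must produce every ordered pair of symbols not lying in a common hole. Let $N(h^n)$ be the largest number of these holey MOLS, or HMOLS, when the index set is partitioned into $n$ holes of size $h$. Bailey, del Valle and Dukes \cite{BVD} obtained $N(h^n)\ge(\log n)^{1/2-o(1)}$ for fixed $h$ and asked for a polynomial bound. They also noted that existence follows from a general theorem on dense graphs, and judged that route unlikely to give any reasonable estimate.

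We prove a general theorem of that kind with a polynomial estimate. Let $G$ be a $k$-partite graph with parts $V_1,\dots,V_k$. It is \emph{balanced of order $n$} if every part has size $n$. It is \emph{locally balanced} if each vertex $v$ has the same number $d(v)$ of neighbors in every part other than its own. Local balance is necessary for a \emph{$K_k$-decomposition}, that is, a partition of the edges into $k$-cliques. The \emph{deficiency} of $G$ is the largest number of non-neighbors that a vertex has in a single part other than its own.

\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $k\ge3$ and $n\ge Ck^{150}$. Every balanced and locally balanced $k$-partite graph of order $n$ and deficiency at most $cn/k^4$ has a $K_k$-decomposition.
\end{thm}

The missing edges need have no structure beyond local balance. Both hypotheses are best possible apart from the exponents and constants. Indeed, the complete $k$-partite graph of order $n>1$ has no decomposition if $n<k-1$, and there are arbitrarily large examples without one whose deficiency is about $n/(k+1)$; see \cite{BKLOT}.

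There is a companion result for ordinary graphs. Call a graph \emph{$K_k$-divisible} if $k-1$ divides every degree and $\binom k2$ divides the number of edges.

\begin{thm}\label{main2}
There is an absolute constant $A$ such that, for all $k\ge3$ and $n\ge k^A$, every $K_k$-divisible graph on $n$ vertices with minimum degree at least $(1-k^{-A})n$ has a $K_k$-decomposition.
\end{thm}

\subsection{Related objects}

In the partite setting, a \emph{block} is a set with one vertex in each part, and a \emph{pair} consists of two vertices from different parts. A \emph{transversal design} TD$(k,n)$ is a family of blocks on parts of size $n$ which covers every pair exactly once. Reading two parts as rows and columns, and the others as symbols, turns it into $k-2$ MOLS of order $n$. A TD$(k,n)$ exists for each prime power $n\ge k$.

\begin{ex}\label{ex-holes}
Let each part be a copy of $[n]$, and join two vertices from different parts unless they belong to a common hole. This graph is locally balanced, and its deficiency is the size of the largest hole. Its $K_k$-decompositions are the sets of $k-2$ HMOLS with the given holes.
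\end{ex}

\begin{ex}\label{ex-partial}
A family of blocks covering each pair at most once is a \emph{partial} TD$(k,n)$. It corresponds to $k-2$ mutually orthogonal partial latin squares with the same filled cells. The uncovered pairs form a locally balanced graph, whose deficiency is the largest number of blocks through a vertex. Decompositions of this graph are completions of the squares.
\end{ex}

\subsection{Earlier work on dense graphs}

For fixed $k$ and sufficiently large $n$, Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} reduced the partite problem to its fractional relaxation. With Montgomery's fractional theorem \cite{M1}, this allows a deficiency of almost $n/(10^6k^3)$. They also report an earlier claim by Gustavsson \cite{Gus}, with deficiency $n/(10^{16}k^{29})$. The case $k=3$ has recently been improved a great deal \cite{ABLP,HC}. For ordinary graphs, minimum degree slightly above $(1-1/(100k))n$ suffices when $n$ is large \cite{BKLO,GKLMO,M2}, and Delcourt and Postle \cite{DP} have found the sharp condition for triangles.

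For fixed $k$, the degree conditions in \cite{BKLOT,GKLMO} are weaker than ours. What is new here is the range of $n$. We know of no earlier theorem for general dense graphs in which $k$ may be a power of $n$. Even for complete graphs, where Theorem~\ref{main2} is Wilson's existence theorem \cite{Wilson} for Steiner systems, the explicit bounds of Chang \cite{Chang} are far from polynomial.

Several ingredients have precedents. Repairing a highly structured square by small trades goes back to Chetwynd and H\"aggkvist \cite{CH}, Gustavsson \cite{Gus} and Bartlett \cite{Bart}. A randomly labeled algebraic template is central to Keevash's work \cite{Keevash}. Our corrections on $4$-cycles and stars are integral counterparts of the gadgets in \cite{M1}. Copying an error onto new vertices resembles the transformers of \cite{BKLO}, a balancing step also appears in \cite{BKLOT}, and the use of signed combinations of blocks follows Graver and Jurkat \cite{GJ}.

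\subsection{Outline}

Section~\ref{sec:field} treats orders that are powers of a prime power $q$ close to $k$. Its key point is that a $4$-cycle between two parts can be switched by altering only $O(k)$ blocks of a linear design, with no effect on any other pair. Section~\ref{sec:rec} gives a product construction which reduces general orders to these special ones. The two theorems and their consequences for latin squares are proved in Section~\ref{sec:proof}, and Section~\ref{sec:future} lists some open questions.

Throughout, $k\ge3$ and all implied constants are absolute. To \emph{remove} a clique is to delete its edges. Removing a $k$-clique preserves both local balance and $K_k$-divisibility.

\section{A finite field construction}\label{sec:field}

\subsection{Factors and exchanges}

We begin with two elementary tools.

\begin{lemma}\label{factor}
A balanced $r$-partite graph of order $s$ and deficiency at most $s/(2r)$ contains $s$ vertex-disjoint $r$-cliques.
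\end{lemma}

\begin{proof}
Suppose the first $t<r$ parts have been partitioned into $t$-cliques. Join each clique to its common neighbors in the next part. The resulting bipartite graph has minimum degree at least $s/2$ on both sides, so Hall's theorem gives a perfect matching. This extends the partition by one part.
\end{proof}

Let $\cU$ be a family of $k$-sets containing $u$ but not $u'$, and let $\cU'$ be a family containing $u'$ but not $u$. The \emph{leaves} of $\cU$ are the vertices of its members other than $u$, counted with multiplicity, and likewise for $\cU'$. To \emph{exchange} $u$ and $u'$ is to replace $u$ by $u'$ throughout $\cU$ and $u'$ by $u$ throughout $\cU'$. Only pairs containing $u$ or $u'$ are affected, which gives the following.

\begin{lemma}\label{exchange}
If $\cU$ and $\cU'$ have the same leaves, the exchange does not change the multiset of covered pairs. If their leaves agree except that $\cU$ has $y$ where $\cU'$ has $y'$, the only change is that $uy$ and $u'y'$ are replaced by $uy'$ and $u'y$.
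\end{lemma}

\subsection{The template and its switches}

For the rest of this section, $q$ is a prime power with $k\le q\le 2k$, and $N>q$ is a power of $q$. Each part is a copy of $\F_N$. Fix distinct $h_1,\dots,h_k\in\F_q$. The \emph{template} is the TD$(k,N)$ with blocks
\[
(u+h_1\sigma,\dots,u+h_k\sigma),\qquad (u,\sigma)\in\F_N^2 .
\]
A \emph{line} is a set of $N$ template blocks obtained by fixing $\sigma$, or by fixing $u+h\sigma$ for some $h\in\F_q$. There are $q+1$ parallel classes of $N$ lines each, and two distinct lines share at most one block. The template blocks through a vertex $v$ form a line $\ell(v)$.

Given two parts $V_i$ and $V_j$, write $[x,y]$ for the template block through $x\in V_i$ and $y\in V_j$. Its entry in any other part $V_l$ is $\lambda_lx+(1-\lambda_l)y$, where $\lambda_l\in\F_q\setminus\{0,1\}$. In these coordinates, the lines are the sets $\{[x+\alpha z,y+\beta z]:z\in\F_N\}$ with $(\alpha,\beta)\in\F_q^2\setminus\{(0,0)\}$.

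For $x,x'\in V_i$ and $y,y'\in V_j$, the \emph{switch} $(x,y;x',y')$ is the formal sum of pairs
\[
xy'+x'y-xy-x'y'.
\]
Its \emph{anchors} are the blocks $[x,y]$ and $[x',y']$. Put $w=x'-x$. Given a \emph{pivot} $p\in V_j$, its $6q-4$ \emph{auxiliary blocks} are
\begin{align}
&[x+\alpha(p-y),y],\quad [x'+\alpha(p-y'),y'],\quad [x,p+\alpha w],\quad [x',p+\alpha w] &&(\alpha\in\F_q^\times),\label{auxA}\\
&[x+\alpha(p-y),p],\quad [x'+\alpha(p-y'),p] &&(\alpha\in\F_q).\label{auxB}
\end{align}

\begin{lemma}\label{switch}
Suppose $x'-x$ and $y'-y$ are linearly independent over $\F_q$. For all but at most $2q^2$ pivots, the anchors and auxiliary blocks are distinct, and they can be replaced by other blocks so that the covered pairs change by exactly the switch $(x,y;x',y')$.
\end{lemma}

\begin{proof}
Exclude the pivots in $y+\F_qw$ and $y'+\F_qw$. A comparison of second coordinates shows that the only possible coincidence is then $x+\alpha(p-y)=x'+\alpha'(p-y')$, within \eqref{auxB}. For $\alpha=\alpha'$ this contradicts independence, and for $\alpha\ne\alpha'$ it determines $p$. So at most $2q+q(q-1)\le 2q^2$ pivots are excluded in all.

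Exchange $y$ and $p$ in the blocks $[x+\alpha(p-y),y]$ and $[x+\alpha(p-y),p]$, $\alpha\in\F_q$. In each part other than $V_j$, the leaves of both families run through the same coset of $\F_q(p-y)$. Hence the covered pairs do not change. In the same way, exchange $y'$ and $p$ in the blocks $[x'+\alpha(p-y'),y']$ and $[x'+\alpha(p-y'),p]$.

Now consider the families $\{[x,p+\alpha w]:\alpha\in\F_q\}$ and $\{[x',p+\alpha w]:\alpha\in\F_q\}$. Originally they had the same leaves, namely one coset of $\F_qw$ in each part other than $V_i$. The first two exchanges altered one block of each: $[x,p]$ now has $y$ in place of $p$, and $[x',p]$ has $y'$. By Lemma~\ref{exchange}, exchanging $x$ and $x'$ in these families performs the switch.
\end{proof}

If the pivot is uniformly random, each block in \eqref{auxA} is uniform on one of the lines $\ell(y),\ell(y'),\ell(x),\ell(x')$. The $q$ blocks of \eqref{auxB} belonging to an anchor are uniform on $q$ different lines through that anchor.

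\subsection{Repairing an approximate decomposition}

We use the Lov\'asz local lemma in the following form. Suppose each event $E$ in a finite family is mutually independent of all events outside a subfamily $\Gamma(E)$ containing $E$. If $\sum_{E'\in\Gamma(E)}\Pr(E')\le1/4$ for every $E$, then with positive probability no event occurs. This is \cite[Lemma 5.1.1]{AS} with weights $2\Pr(E)$.

Let $G$ be a $k$-partite graph on the vertices of the template, and let $\cP$ be any multiset of blocks. The \emph{error} of a pair is the number of blocks of $\cP$ covering it, minus one if it is an edge of $G$. A pair with error $1$ is a \emph{surplus}, and one with error $-1$ is a \emph{shortage}.

\begin{prop}\label{repair}
Let $D\ge1$, and let $k^4D/N$ be less than a suitable positive absolute constant. Suppose that:
\begin{itemize}
\item[(a)] all errors lie in $\{-1,0,1\}$, and between any vertex and any other part there are equally many surpluses and shortages, at most $18D$ of each;
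\item[(b)] the template blocks through the surpluses are distinct and belong to $\cP$;
\item[(c)] the set $\cF$ consisting of these blocks and of the template blocks absent from $\cP$ has at most $31k^2D$ members on each line.
\end{itemize}
Then $G$ has a $K_k$-decomposition.
\end{prop}

\begin{proof}
We first write the required correction as a sum of random switches. Fix $i<j$, and list the surpluses between $V_i$ and $V_j$ as $a_sb_s$, $1\le s\le M$, where $M\le18DN$. By (a), the shortages can be listed as $a_sb_{\pi(s)}$ for some permutation $\pi$. No pair is both a surplus and a shortage, so $\pi$ has no fixed point. Like every permutation, $\pi$ is a product $\tau_2\tau_1$ with $\tau_1^2=\tau_2^2=1$. Choose $x_s\in V_i$ and $y_s\in V_j$ uniformly at random, and take these switches:
\[
\begin{array}{lll}
\text{I.}&(a_s,b_s;\,x_s,y_s)&\text{for each }s;\\
\text{II.}&(a_s,y_s;\,x_{\pi(s)},b_{\pi(s)})&\text{for each }s;\\
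\text{III.}&(x_{\pi(s)},y_s;\,x_{\pi(t)},y_t)&\text{for each transposition $(s\ t)$ of }\tau_1;\\
\text{IV.}&(x_t,y_s;\,x_s,y_t)&\text{for each transposition $(s\ t)$ of }\tau_2.
\end{array}
\]
Types I and II add up to
\[
\sum_s\bigl(a_sb_{\pi(s)}-a_sb_s\bigr)+\sum_s\bigl(x_{\pi(s)}y_s-x_sy_s\bigr).
\]
Type III contributes $\sum_s(x_{\tau_2(s)}y_s-x_{\pi(s)}y_s)$, and type IV contributes $\sum_s(x_sy_s-x_{\tau_2(s)}y_s)$. The total therefore cancels all errors between $V_i$ and $V_j$.

Do this for every $i<j$, and give each switch a uniformly random pivot. All choices are independent. The anchors $[a_s,b_s]$ are fixed, distinct, and in $\cP\cap\cF$. Call all other anchors, and all auxiliary blocks, \emph{random blocks}. It suffices to find an outcome in which Lemma~\ref{switch} applies to every switch, and the random blocks are distinct and avoid $\cF$. The switches can then be carried out on disjoint subsets of $\cP$, after which every error is zero.

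There are $O(k^2DN)$ anchors. A random anchor is either uniform on the whole template, or has one prescribed vertex $v$ and is uniform on $\ell(v)$. Each $v$ is prescribed $O(kD)$ times. Together with (c), this gives two estimates:
\begin{itemize}
\item the expected number of switches involving a given vertex is $O(kD)$;
\item the expected number of anchors on a given line is $O(k^2D)$.
\end{itemize}
Fix a template block $B$. It has $k$ vertices and lies on $q+1$ lines. Counting blocks of the form \eqref{auxA}, blocks of the form \eqref{auxB}, and random anchors in turn, the expected number of random blocks equal to $B$ is at most
\begin{equation}\label{load}
\frac{kq\cdot O(kD)}{N}+\frac{(q+1)\cdot O(k^2D)}{N}+\frac{O(k^2D)}N=O(k^3D/N).
\end{equation}

For a switch $S$, let $E_S$ be the event that its two differences are linearly dependent, or its pivot is excluded by Lemma~\ref{switch}, or one of its random blocks is in $\cF$. In all four types the two differences are independent and uniform. Each random block is uniform on a line after suitable conditioning. Hence
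\[
\Pr(E_S)\le\frac{q+1}N+\frac{2q^2}N+6q\cdot\frac{31k^2D}{N}=O(k^3D/N).
\]

For distinct switches $S$ and $T$, let $E_{S,T}$ be the event that a random block of $S$ equals a random block of $T$. Say that $S$ and $T$ are \emph{linked} if they share a variable $x_s$ or $y_s$. Each variable occurs in at most one switch of each type, so $S$ is linked to at most $12$ others. Unlinked switches are independent. By \eqref{load}, the sum of $\Pr(E_{S,T})$ over all $T$ not linked to $S$ is at most $6q\cdot O(k^3D/N)$.

If $S$ and $T$ are linked, any given random block of $S$ equals any given random block of $T$ with probability at most $1/N$. When one of the two blocks is auxiliary, this follows by revealing its pivot last. Otherwise, both are anchors through pairs in the list
\[
a_sy_s,\qquad x_sb_s,\qquad x_sy_s,\qquad x_{\pi(s)}y_s\ \ (\tau_1(s)\ne s),\qquad x_{\tau_2(s)}y_s\ \ (\tau_2(s)\ne s).
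\]
Each entry of this list is subtracted by just one switch, and no two entries involve the same set of variables. So we may reveal last a variable occurring in only one of the two pairs. Thus $\Pr(E_{S,T})\le 36q^2/N$.

Altogether, $\Pr(E_S)+\sum_T\Pr(E_{S,T})=O(k^4D/N)$ for each $S$. An event mentions at most two switches. It is mutually independent of all events that mention neither these switches nor any switch linked to them, and this excludes at most $26$ switches. The local lemma now applies.
\end{proof}

\subsection{Orders which are powers of $q$}

The last tool we need is a tail bound. Let $X_1,X_2,\dots\in[0,b]$ be revealed in turn, and suppose that the sum of their conditional expectations, each given the past, never exceeds $\mu$. Since $2^z\le1+z$ on $[0,1]$, the expectation of $2^{\sum X_t/b}$ is at most $e^{\mu/b}$. Markov's inequality gives
\begin{equation}\label{tail}
\Pr\Bigl(\sum X_t\ge4\mu\Bigr)\le 2^{-\mu/b}.
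\end{equation}

\begin{thm}\label{power}
There are absolute constants $c_1,C_1>0$ with the following property. Let $q$ be a prime power with $k\le q\le2k$, and let $N\ge C_1k^5$ be a power of $q$. Every balanced and locally balanced $k$-partite graph $G$ of order $N$ and deficiency at most $c_1N/k^4$ has a $K_k$-decomposition.
\end{thm}

\begin{proof}
Put $D=2\lfloor c_1N/k^4\rfloor$. We choose $c_1$ small and then $C_1$ large, so that $k^4D/N$ is small, $D\ge N^{1/5}$, and $2^D>10k^2N$. The aim is to reach the hypotheses of Proposition~\ref{repair}.

\emph{Step 1: making $G$ regular.}
The numbers $r(v)=d(v)-(N-D)$ lie between $D/2$ and $D$. They have the same sum over each part, since the sums of $d(v)$ over $V_i$ and over $V_j$ both count the edges between these parts. In each part, list every vertex $v$ consecutively $r(v)$ times, and deal the list cyclically into $D$ sets. No set receives a vertex twice. For each $t$, the $t$th sets of the $k$ parts have a common size, which is at least $\lfloor N/2\rfloor$. For $t=1,\dots,D$, use Lemma~\ref{factor} to partition their union into cliques, and remove these cliques. The deficiency never exceeds $D$. So we may assume that $d(v)=N-D$ for all $v$.

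\emph{Step 2: placing the template.}
Identify the parts with $\F_N$ by independent random bijections. Call a template block \emph{marked} if it contains a non-edge of $G$, and \emph{bad} if it contains at least two.

Let $r\in\{1,2\}$ and $s\le N/2$. Fix $s$ blocks on a line, and $r$ pairs in each of them. The blocks are disjoint, apart from possibly one vertex common to all. The chosen pairs in each block form a forest. Reveal the common vertex first, and then reveal each tree outwards from a root, taking the common vertex as the root when it is present. Each chosen pair is then a non-edge with conditional probability at most $2D/N$. Therefore the probability that a given line has $s$ blocks with at least $r$ non-edges each is at most
\[
\binom Ns\left(\frac{k^2D}{N}\right)^{rs}\le\left(\frac{eN}{s}\Bigl(\frac{k^2D}{N}\Bigr)^r\right)^s .
\]
This is at most $2^{-D}$ for $(r,s)=(1,6k^2D)$ and for $(r,s)=(2,D)$. There are $(q+1)N$ lines. So we can fix a labeling in which every line has at most $6k^2D$ marked blocks and at most $D$ bad blocks. In particular, there are at most $DN$ bad blocks.

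Choose $\theta\in\F_N\setminus\F_q$ and a set $Z\subseteq\F_N$ of size $D$. \emph{Discard} the template blocks with $u+\theta\sigma\in Z$. Exactly $D$ blocks on each line are discarded, so each vertex lies in $N-D$ of those that remain.

\emph{Step 3: breaking up the bad blocks.}
Treat the remaining bad blocks one at a time. Given $B=(B_1,\dots,B_k)$, choose template blocks $Q^1,\dots,Q^k$. Replace $B$ by $(Q^1_1,\dots,Q^k_k)$, and for each $i$ change the $i$th entry of $Q^i$ to $B_i$. Every vertex stays in the same number of blocks. The \emph{new pairs} are $B_iQ^i_l$ and $Q^i_iQ^l_l$ for $l\ne i$. We say that this operation \emph{claims} the blocks $Q^i$ and the template blocks through the new pairs, at most $2k^2$ in all. A choice is \emph{acceptable} if its claims are distinct and none is marked, discarded or previously claimed.

Suppose the $Q^i$ are independent and uniform. Then each claim is uniform on the template or on one of the lines $\ell(B_i)$. Any two entries of a uniform template block are independent, and it follows that any two claims coincide with probability at most $1/N$. If every line has fewer than $24k^2D$ previously claimed blocks, the choice is therefore unacceptable with probability at most
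\[
2k^2\cdot\frac{31k^2D}N+\frac{2k^4}N\le\frac12 .
\]

We choose uniformly among the acceptable choices, and halt if some line accumulates $24k^2D$ claims. Conditioning on acceptability at most doubles each probability. For a fixed line, the conditional expected numbers of claims on it thus sum to at most
\[
2\left(DN\cdot\frac{2k^2}N+kD\right)\le6k^2D,
\]
where the second term covers the case that the line is $\ell(B_i)$. For a fixed vertex $v$ and index $l$, the conditional probabilities that $v\in Q^l$ sum to at most $2D$. Apply \eqref{tail} with $b=2k^2$ and with $b=1$, and take a union bound. With positive probability the process never halts, and for each $v$ and $l$ there are at most $8D$ operations with $v\in Q^l$.

Let $\cP$ be the resulting collection of blocks. Each new pair is an edge of $G$ and is covered exactly twice. A non-edge is covered once if its template block survives, in which case it is the only non-edge in that block, and is otherwise uncovered. All other pairs are edges covered at most once. Hence the errors lie in $\{-1,0,1\}$ and (b) holds. Each vertex lies in $N-D$ blocks and has $N-D$ neighbors in every other part, so surpluses and shortages balance. A vertex of $V_i$ lies in at most $D+D+8D+8D$ surpluses towards $V_l$. These terms count non-edges, and new pairs in which the vertex is $B_i$, $Q^i_i$ or $Q^l_i$, respectively. This proves (a). Finally, each block of $\cF$ is marked, discarded or claimed, which proves (c).
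\end{proof}

\section{Recursive constructions}\label{sec:rec}

The powers of $q$ are too sparse to approximate a general order. We pass instead to a nearby order $mN$, and then divide the graph into $m^2$ graphs of order $N$. The first of these steps is simple.

\begin{lemma}\label{trim}
Let $G$ be a balanced and locally balanced $k$-partite graph of order $n$ and deficiency at most $\Delta$, and suppose $\Delta+kr\le n/(4k)$. One can remove edge-disjoint $k$-cliques so as to isolate $r$ vertices in each part. The other vertices then induce a locally balanced graph of deficiency at most $\Delta+kr$.
\end{lemma}

\begin{proof}
Treat the $kr$ chosen vertices in turn. The current neighborhood of such a vertex $v$ meets the other parts in sets of a common size, at least $n/2$. Partition it into $(k-1)$-cliques by Lemma~\ref{factor}, add $v$ to each, and remove them. Every other vertex loses at most one edge towards each part.
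\end{proof}

The difficulty in the second step is that all $m^2$ graphs must be locally balanced exactly. To arrange this we use a version of the switch which is sparse enough to be embedded greedily.

Fix distinct $i,j\in[k]$. Take vertices $x,x',y'$ and $g_{l,\alpha}$, for $l\in[k]\setminus\{i\}$ and $\alpha\in\mathbb Z_k$, and put $p=g_{j,0}$. The \emph{grid} consists of the $2k$ cliques
\[
X_\alpha=\{x\}\cup\{g_{l,\alpha}:l\ne i\},\qquad X'_\alpha=\{x'\}\cup\{g_{l,\alpha+l}:l\ne i\}\qquad(\alpha\in\mathbb Z_k),
\]
except that $p$ is replaced by $y'$ in the clique $X'_\alpha$ containing it. These cliques are edge-disjoint.

A \emph{bridge} is an edge-disjoint family of $k$-cliques which includes $X_0$, uses no grid vertex outside $X_0$, and has a vertex $y\notin X_0$ with two properties: each clique contains exactly one of $p$ and $y$, and these two vertices have the same neighbors in the family.

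\begin{lemma}\label{gadget}
Let $\cA$ be the union of the grid and a bridge. Form a graph from the edges of $\cA$ by deleting $xy$ and $x'y'$ and adding $xy'$ and $x'y$. This graph has a $K_k$-decomposition.
\end{lemma}

\begin{proof}
The cliques of $\cA$ are edge-disjoint, and they do not cover $xy'$ or $x'y$. Exchange $p$ and $y$ in the bridge. This preserves the edge set and puts $y$ into $X_0$. The families $\{X_\alpha\}$ and $\{X'_\alpha\}$ now have the same leaves, except that the first has $y$ where the second has $y'$. Exchange $x$ and $x'$ in them and apply Lemma~\ref{exchange}.
\end{proof}

We call this graph a \emph{gadget} with \emph{roots} $x,x'$. In the bridges used below, every vertex other than $p$ and $y$ lies in two cliques. If the vertices of the gadget are ordered beginning with $x,x',p,y,y'$, then each has at most $3k$ earlier neighbors. The next lemma tells us which gadgets to use.

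\begin{lemma}\label{matrix}
An integer matrix with zero row and column sums is a sum of matrices $(e_x-e_{x'})(e_\beta-e_{\beta'})^{\mathsf T}$, where $x\ne x'$ index rows and $\beta\ne\beta'$ index columns. The number of terms involving a given row can be taken to be at most the $\ell^1$-norm of that row.
\end{lemma}

\begin{proof}
Fix $\beta'$. The matrix equals $\sum_{\beta\ne\beta'}z_\beta(e_\beta-e_{\beta'})^{\mathsf T}$, where $z_\beta$ is column $\beta$. Pair off the positive and negative units in each $z_\beta$.
\end{proof}

\begin{prop}\label{product}
There is an absolute constant $C_2$ with the following property. Let $m\ge k$ be prime, let $N\ge2$ and $\eps\le1/(100k)$, and suppose
\begin{equation}\label{size}
\eps N\ge C_2k^4m^5\sqrt{N\log N}.
\end{equation}
Let $G$ be a balanced and locally balanced $k$-partite graph of order $mN$ and deficiency at most $\eps mN$. Then $G$ is an edge-disjoint union of $k$-cliques and $m^2$ balanced and locally balanced $k$-partite graphs, each of order $N$ and deficiency at most $2\eps N$.
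\end{prop}

\begin{proof}
Split each part at random into $m$ \emph{layers} of size $N$, and put $R=2\sqrt{N\log N}$. Let $d(v,L)$ be the number of neighbors of $v$ in a layer $L$ of another part. By Hoeffding's inequality for sampling without replacement \cite{Hoeff}, the estimate
\begin{equation}\label{conc}
|d(v,L)-d(v)/m|\le R
\end{equation}
fails with probability at most $2N^{-8}$. By \eqref{size} there are at most $N^2$ choices of $(v,L)$, so we can fix layers for which \eqref{conc} always holds.

Place a TD$(k,m)$ on the set of layers and call its blocks \emph{patterns}. Write $\beta_j$ for the layer of a pattern $\beta$ in $V_j$. The patterns induce $m^2$ subgraphs of order $N$ which partition the edges of $G$. We remove cliques until each of these is locally balanced.

The \emph{load} of a vertex is the number of cliques removed so far that contain it. Whenever we select a vertex from a layer, we take it from the $\lceil N/2\rceil$ vertices of smallest load. Its load at that moment is at most twice the average in the layer. A selected vertex will have to be adjacent to at most $3k$ earlier vertices, and different from at most $k$ others in its layer. While all loads are at most $\eps N/2$, every vertex has at most $2\eps N$ non-neighbors in each layer of another part. Since $6k\eps N+k<N/2$, the selection is then possible. We shall see that all loads remain $O(k^4m^5R)$, which is at most $\eps N/2$ when $C_2$ is large.

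\emph{Step 1: equalizing the edge counts.}
Let $w(L,L')$ count the edges between layers in different parts. By \eqref{conc}, it is within $NR$ of both $\frac1m\sum_{v\in L}d(v)$ and $\frac1m\sum_{v\in L'}d(v)$. Hence $w=w_0+f$ for an integer constant $w_0$ and an integer function $f$ with $|f|\le U:=6NR$. The weighting $f$ is locally balanced, in the sense that each layer has the same total weight towards every other part.

Regard a $k$-tuple of layers, one from each part, as the indicator function of its pairs. We claim that $f$ is an integer combination of tuples, with coefficients of total absolute value $O(k^2m^2U)$. Designate a base layer in each part. For each pair $L,L'$ of non-base layers, subtract $f(L,L')$ times the tuple consisting of $L$, $L'$ and base layers. By local balance, each non-base layer $L$ now has the same weight on all its pairs with base layers, of absolute value at most $kmU$. Subtract this multiple of the tuple consisting of $L$ and base layers. What remains is locally balanced and supported on the base layers, so it is a multiple of the base tuple. Its coefficient is bounded by $U$ plus the total absolute value of the earlier ones. This proves the claim.

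Every tuple lies in some TD$(k,m)$ on the layers. Replace each negative occurrence of a tuple by the other $m^2-1$ blocks of such a design, which adds $1$ to the weight of every pair. We obtain a list of tuples whose sum is $f$ plus a constant, and in which each layer occurs $O(k^2m^3U)$ times. For each tuple in the list, select and remove a clique with one vertex in each of its layers. Afterwards $w$ is constant, and all loads are $O(k^2m^3R)$.

\emph{Step 2: balancing the vertices.}
For a layer $L\subseteq V_i$ and $j\ne i$, let $F_{L,j}$ be the matrix with entries $d(v,\beta_j)$. Its rows are indexed by $v\in L$ and its columns by the $m$ patterns $\beta$ through $L$. We need $F_{L,j}$ to be independent of $j$. Fix some $j_0\ne i$. The difference $F_{L,j}-F_{L,j_0}$ has zero row sums by local balance, and zero column sums by Step~1. By \eqref{conc} and the bound on loads, each of its rows has $\ell^1$-norm $O(k^2m^3R)$. Expand it by Lemma~\ref{matrix}.

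For each term $(e_x-e_{x'})(e_\beta-e_{\beta'})^{\mathsf T}$ we remove one gadget with roots $x,x'$. The grid vertex $g_{l,\alpha}$ is to lie in $\beta_l$, and $y'$ in $\beta_j$. To define the bridge, consider an abstract copy of the design of patterns, with one vertex for each layer, in which the block corresponding to $\beta$ is $X_0$. Let $y$ be its vertex for the layer $\beta'_j$. The bridge consists of the $2m$ blocks of this copy through $p$ or $y$. Embed the gadget in the current graph by selecting its non-root vertices from their layers, in the order described after Lemma~\ref{gadget}.

Every clique of $\cA$ follows a pattern. For each layer, the edges of $\cA$ therefore contribute equally to all the matrices belonging to that layer. Now compare the gadget with $\cA$. Each of $y$ and $y'$ trades one neighbor in $L$ for another. The root $x$ trades a neighbor in $\beta'_j$ for one in $\beta_j$, and $x'$ does the reverse. Thus removing the gadget subtracts the chosen term from $F_{L,j}-F_{L,j_0}$ and leaves all other such differences unchanged. When all gadgets have been removed, every pattern induces a locally balanced graph.

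There are at most $k^2m$ choices of $(L,j)$, and so $O(k^4m^4NR)$ gadgets. Each consists of at most $4m$ cliques, which makes the average load in any layer $O(k^4m^5R)$. A vertex is a root $O(k^3m^3R)$ times and gains load at most $k+1$ on each occasion. With the selection rule, this bounds every load by $O(k^4m^5R)$, as promised. In particular, each pattern induces a graph of deficiency at most $2\eps N$.
\end{proof}

\section{Decompositions and lower bounds}\label{sec:proof}

\subsection{Proof of the main result}

We use the theorem of Baker, Harman and Pintz \cite{BHP} that the interval $[z-z^{0.525},z]$ contains a prime for every sufficiently large $z$.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $c_1\le1/50$ in Theorem~\ref{power}. Put $\eps=c_1/(2k^4)$ and $c=c_1/8$, so that the given graph has deficiency at most $\eps n/4$. Let $q$ be a power of two with $k\le q\le2k$. Let $M=C_3k^{11}$ for a large absolute constant $C_3$, and choose a power $N$ of $q$ with $M\le n/N<qM$. Let $m$ be the largest prime not exceeding $n/N$. Since $11\cdot0.475>5$, we have
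\[
r:=n-mN\le nM^{-0.475}\le\frac{\eps n}{4k}.
\]
Lemma~\ref{trim} reduces the problem to a graph of order $mN$ and deficiency at most $\eps n/2\le\eps mN$.

We have $m<2C_3k^{12}$. So \eqref{size} holds as soon as $N/\log N$ exceeds a certain absolute constant times $k^{136}$. On the other hand,
\[
N>\frac{n}{2C_3k^{12}}\ge\frac{C}{2C_3}\,k^{138}.
\]
For $C$ large, both \eqref{size} and $N\ge C_1k^5$ follow. Proposition~\ref{product} now splits the graph into cliques and graphs of order $N$ with deficiency at most $c_1N/k^4$. Each of the latter is decomposed by Theorem~\ref{power}.
\end{proof}

\subsection{Ordinary graphs}

Nested partitions cover most of a dense graph by $k$-partite graphs. We cover the remaining edges greedily, and then restore local balance with a different bridge.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $J$ be a large absolute constant, and let $A$ be large in terms of $J$. The implied constants below do not depend on $J$.

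The edges at a vertex can be covered by splitting its neighborhood into $k-1$ equal sets and applying Lemma~\ref{factor}. This costs each other vertex at most $k-1$ edges. After eliminating fewer than $k^J$ vertices in this way, we may assume that $k^J$ divides $n$, and that each vertex has at most $\Delta=\lfloor nk^{-2J}\rfloor$ non-neighbors.

\emph{Step 1: nested partitions.}
Split the vertex set into $k$ equal parts $V_1,\dots,V_k$, the \emph{cells} of level $1$. For $t<J$, split each cell of level $t$ into $k$ equal \emph{children}, which are cells of level $t+1$.

Consider two children of a cell $X$, each of size $s$. By K\H{o}nig's edge-coloring theorem, the non-edges between them form $\Delta$ matchings. Halving these gives $2\Delta$ matchings of size at most $\lceil s/2\rceil$. Using Lemma~\ref{factor}, extend each in turn to a perfect matching with unused edges of the graph, and set those edges aside. Do this for every two children of $X$. The edges that remain between its children form a locally balanced $k$-partite graph $G_X$ in which $d(v)=s-2\Delta$ for all $v$. In particular, $G_X$ is $K_k$-divisible.

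Let $H$ be the $k$-partite graph between $V_1,\dots,V_k$, and let $F$ consist of the edges in neither $H$ nor any $G_X$. Then $H\cup F$ is $K_k$-divisible. With $\eta=Jk^{1-J}$, every vertex has degree $(1+O(\eta))nk^{-J}$ in $F$. Let $f_a$ count the edges of $F$ in $V_a$, and let $e_{ab}$ count the edges between $V_a$ and $V_b$. Putting $f=n^2/(2k^{J+1})$, we have
\[
f_a=f+O(\eta f),\qquad e_{ab}=(n/k)^2+O(\eta f).
\]

\emph{Step 2: covering $F$.}
By divisibility, the following numbers are integers:
\[
\mu=\frac{|E(H)|+|F|}{\binom k2},\qquad
\nu_a=\frac{2f_a+\sum_{b\ne a}e_{ab}}{k-1}-\mu,\qquad
S_{ab}=\mu+\nu_a+\nu_b-e_{ab}.
\]
Direct calculation gives $\sum_a\nu_a=0$ and $\sum_{b\ne a}S_{ab}=2f_a-\nu_a$. The $\nu_a$ differ from one another by $O(\eta f)$, and so do the $S_{ab}$. Hence $\nu_a=O(\eta f)$ and $S_{ab}=2f/(k-1)+O(\eta f)$.

We choose integers $M_{ab}$ with $M_{ab}+M_{ba}=S_{ab}$ and $\sum_{b\ne a}M_{ab}=f_a$. For $a,b<k$, split $S_{ab}$ as evenly as possible. The two conditions then determine $M_{ak}$ and $M_{ka}$ for $a<k$, and the sum for $a=k$ is correct because $\sum_{a<b}S_{ab}=\sum_af_a$. Each $M_{ab}$ equals $f/(k-1)+O(k\eta f)$, which is positive for $J$ large.

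For all $a\ne b$, extend $M_{ab}$ of the edges of $F$ in $V_a$ to $k$-cliques by selecting one vertex from each part other than $V_a$ and $V_b$. Use each edge of $F$ once, and remove the cliques as they are found. As in Proposition~\ref{product}, select vertices from the half of the part with smallest load. All loads stay $O(nk^{1-J})$, so a selection is always available.

Such a clique has $1+\delta_i$ vertices in $V_i$, where $\delta_a=1$, $\delta_b=-1$, and $\delta_i=0$ otherwise. Over all the cliques, $\delta_i$ sums to $\nu_i$, and $\delta_i\delta_j$ sums to $-S_{ij}$ for $i\ne j$. The number of edges used between $V_i$ and $V_j$ is therefore
\[
|F|+\nu_i+\nu_j-S_{ij}=e_{ij}-(\mu-|F|).
\]
Thus what remains of $H$ has equally many edges between any two parts, and all its degrees are divisible by $k-1$.

\emph{Step 3: balancing $H$.}
For each $i$, consider the integer matrix with entries $d(v,V_j)-\deg_H(v)/(k-1)$, for $v\in V_i$ and $j\ne i$. Its row and column sums vanish, and its rows have $\ell^1$-norm $O(nk^{2-J})$. Expand it by Lemma~\ref{matrix}.

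For a term $(e_x-e_{x'})(e_j-e_b)^{\mathsf T}$, take a grid with $g_{l,\alpha}\in V_l$ and $y'\in V_j$. The bridge uses $p\in V_j$, a vertex $y\in V_b$, and a set $Z_l=\{z_{l,\alpha}:\alpha\in\mathbb Z_{k-1}\}$ of further vertices in each $V_l$. Fix a bijection $\phi:[k]\setminus\{b\}\to\mathbb Z_{k-1}$. The cliques of the bridge are $\{p\}\cup Z_j$ and $\{y\}\cup Z_b$, together with
\[
\{p\}\cup\{z_{l,\alpha}:l\ne j\}\quad\text{and}\quad\{y\}\cup\{z_{l,\alpha+\phi(l)}:l\ne b\}\qquad(\alpha\in\mathbb Z_{k-1}).
\]
The clique through $p$ with $\alpha=0$ is identified with $X_0$. These cliques are edge-disjoint, and both $p$ and $y$ have neighborhood $\bigcup_lZ_l$.

Assign each non-root vertex of the gadget to a child of its part, in such a way that $\{p\}\cup Z_j$ and $\{y\}\cup Z_b$ each meet $k$ different children. Embed the gadget greedily in what remains of $H\cup G_{V_j}\cup G_{V_b}$, selecting from the half of each child with smallest load, and remove it. This takes one clique from each of $G_{V_j}$ and $G_{V_b}$, which stay locally balanced. All other cliques of $\cA$ have one vertex in each $V_l$. Exactly as in Proposition~\ref{product}, the effect on our matrices is to subtract the chosen term.

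There are $O(n^2k^{2-J})$ gadgets, each consisting of $O(k)$ cliques, and a cell of level $2$ has $n/k^2$ vertices. So all loads stay $O(nk^{6-J})$, and each vertex loses $O(nk^{7-J})$ edges. For $J$ large this is below $n/(100k^3)$, so the embeddings never fail. At the end $H$ and all the $G_X$ are locally balanced. The graphs $H$ and $G_{V_a}$ have order at least $n/k^2$ and deficiency $O(nk^{7-J})$. The other $G_X$ have order at least $nk^{-J}$ and deficiency $2\Delta$. By our choice of $J$ and $A$, Theorem~\ref{main} decomposes every one of them.
\end{proof}

\subsection{Consequences for latin squares}

Applying Theorem~\ref{main} to Examples~\ref{ex-holes} and~\ref{ex-partial} gives the following.

\begin{cor}\label{squares}
Let $k\ge3$ and $n\ge Ck^{150}$.
\begin{itemize}
\item[(a)] For any disjoint holes in $[n]$, each of size at most $cn/k^4$, there exist $k-2$ HMOLS of order $n$ with exactly these holes.
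\item[(b)] Any $k-2$ mutually orthogonal partial latin squares of order $n$ with the same filled cells can be completed to MOLS, provided that no row, column or symbol of a square is used more than $cn/k^4$ times.
\end{itemize}
\end{cor}

By (b), a partial TD$(k,s)$ embeds in a TD$(k,n)$ for every $n\ge\max\{Ck^{150},k^4s/c\}$. For equal holes, (a) gives a polynomial bound of the kind requested in \cite{BVD}, with no restriction on the hole size.

\begin{cor}
There is an absolute constant $c'>0$ such that, for all $h\ge1$ and $n\ge2$,
\[
N(h^n)\ge c'\min\{n^{1/4},(hn)^{1/150}\}-3 .
\]
\end{cor}

\begin{proof}
Let $k$ be the integer part of $\min\{(cn)^{1/4},(hn/C)^{1/150}\}$. If $k\ge3$, Corollary~\ref{squares}(a) with order $hn$ gives $N(h^n)\ge k-2$. If $k<3$, this inequality is trivial.
\end{proof}

\section{Future directions}\label{sec:future}

We have made no attempt to optimize the exponent $150$. Almost all of it comes from Proposition~\ref{product}, since Theorem~\ref{power} needs only $N\ge C_1k^5$. In particular, our results do not improve Beth's bound for MOLS without holes. A cheaper passage to general orders would be valuable.

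The factor $k^4$ arises in Proposition~\ref{repair}, where there are about $k^2$ pairs of parts and two switches can collide in about $q^2$ ways. It would be interesting to know whether a deficiency of order $n/k$ can be tolerated when $n$ is polynomial in $k$, or whether the threshold in this range differs from the one for fixed $k$.

Finally, one can ask for hypergraph versions of Theorems~\ref{main} and~\ref{main2}. The partite version would allow sparse partial orthogonal arrays of higher strength to be completed, with polynomially many columns.

\end{document}
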